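\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\nrd}{Nrd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\disc}{disc}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\Pf}{\mathfrak{Pf}}

\title[Frobenius forms and totally decomposable involutions]
{On Frobenius forms and totally decomposable involutions in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
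\maketitle

\begin{abstract}
Short proofs are given for two theorems of Mahmoudi and Nokhodkar on central simple algebras with involution in characteristic two: the criterion for total decomposability in terms of Frobenius subalgebras, and the classification of totally decomposable orthogonal involutions by Dolphin's Pfister invariant.
Both are obtained by encoding the involution in a linear form on a commutative subalgebra.
\\

\noindent
\emph{Mathematics Subject Classification:} 16W10, 16W25, 16K20, 11E39.
\end{abstract}

\section{Introduction}

By a classical theorem of Albert, central simple algebras of degree $4$ and exponent $2$ are biquaternion algebras (see \cite[\S16]{knus}), whereas in degree $8$ there are indecomposable algebras of exponent $2$ (see \cite{art}, and \cite{rowen} for characteristic $2$).
When an involution is given, one asks for quaternion factors which are invariant under it.
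If such a factorization exists, the algebra with involution is said to be {\it totally decomposable}.
Criteria for this property in low degrees can be found in \cite{pari} and \cite{bgt}.

In characteristic $2$, Mahmoudi and Nokhodkar \cite{mn} found a criterion which is valid in every degree.
They showed that $(A,\sigma)$ is totally decomposable over $F$ exactly when $A$ has a self-centralizing subalgebra $S$ of symmetric elements, with all squares in $F$, whose dimension is $2^r$, where $r$ is the least number of generators of $S$.
They also answered a question of Dolphin \cite[(7.4)]{dolphin}: a totally decomposable orthogonal involution on a given algebra is determined, up to conjugation, by its Pfister invariant.
These are (4.5) and (6.5) of \cite{mn}.\footnote{Our references to \cite{mn} are to the arXiv version of March 2015, the only one with which we have compared our arguments. The criterion is numbered (4.6) in the journal version.}
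Their proofs use a study of minimum ranks and the extension of derivations of Frobenius subalgebras.
The classification uses in addition the chain $P$-equivalence theorem of Arason and Baeza \cite{arason}, an induction through centralizers of inseparable quadratic subfields, and a descent from these subfields.
The later works on this subject known to us, such as \cite{n1} and \cite{n2}, quote the two theorems without reproving them.

In this work we prove both theorems, in (\ref{main1}) and (\ref{main2}), without these tools.
The alternating elements of $S$ form the kernel of a linear form $\lambda$.
Over a splitting field, $A$ becomes the endomorphism algebra of $S$ and $\sigma$ becomes adjoint to $(x,y)\mapsto\lambda(xy)$, so that $\lambda$ determines $\sigma$ (see (\ref{form})).
What remains is commutative algebra, and it rests on one elementary fact: unless $S$ is a field, $\lambda$ is determined by $\lambda(1)$ up to an automorphism of $S$ (see (\ref{trans})).
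The classification then needs no induction, and it also shows that $S$ is unique up to an automorphism of $(A,\sigma)$ in the orthogonal case.

Several ingredients come from earlier work.
In the orthogonal case, $\lambda(xy)$ is the associative form of \cite[(5.2)]{mn}.
When $S$ is a field, the link between linear forms on $S$ and bilinear Pfister forms is due to Garibaldi and Petersson \cite{gar}.
The lemmas (\ref{model}) and (\ref{sn}) belong to the known theory of commutative Frobenius subalgebras (see \cite[\S2.2]{jacob}); we include their proofs.
The passage from $\xi$ to $\xi^2$ in (\ref{peel}) is taken from \cite[(4.2)]{mn}, where the method is traced back to \cite{pari}.

\section{Preliminaries}\label{prel}

Throughout, $F$ is a field of characteristic $2$.
Algebras are finite dimensional, associative and unital, and involutions are $F$-linear.
A subscript $L$ denotes extension of scalars to a field $L\supseteq F$.
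We write $C_A(S)$ for the centralizer of $S$ in $A$, and $\Int(a)$ for the automorphism $x\mapsto axa^{-1}$.
The least number of generators of an $F$-algebra $S$ is denoted by $r_F(S)$.
Following \cite{mn}, we say that $S$ is {\it totally singular conic} if the square of each of its elements lies in $F$.

For an involution $\sigma$ on a central simple algebra $A$, put
\[\sym(A,\sigma)=\{a\in A:\sigma(a)=a\},\qquad\alt(A,\sigma)=\{a+\sigma(a):a\in A\}.\]
Then $\alt(A,\sigma)\subseteq\sym(A,\sigma)$, and $\sigma$ is orthogonal if and only if $1\notin\alt(A,\sigma)$, see \cite[(2.6)]{knus}.
In particular the restriction of an orthogonal involution to an invariant central simple subalgebra is orthogonal; restrictions of $\sigma$ are again denoted by $\sigma$.
Centralizers, the space $\alt(A,\sigma)$ and intersections of subspaces all commute with scalar extension.

Every involution $\sigma$ on $\End_F(V)$ is adjoint to a nondegenerate symmetric bilinear form $\bb$ on $V$, i.e., $\bb(ax,y)=\bb(x,\sigma(a)y)$, see \cite[(2.1)]{knus}.
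The map $a\mapsto\bb(a\,\cdot,\cdot)$ identifies endomorphisms with bilinear forms and $\sigma$ with transposition.
The sums of a bilinear form and its transpose are precisely the alternating forms, so
\begin{equation}\label{alt}
a\in\alt(\End_F(V),\sigma)\iff\bb(ax,x)=0\ \text{ for all }x\in V.
\end{equation}

Two elements $\eta,u$ of a nonzero $F$-algebra which satisfy
\begin{equation}\label{quat}
\eta^2+\eta\in F,\qquad u^2\in F^\times,\qquad\eta u=u(\eta+1)
\end{equation}
generate a quaternion algebra, see \cite[p.~25]{knus}.
For any involution $\sigma$ on a quaternion algebra $Q$, the spaces $\sym(Q,\sigma)$ and $\alt(Q,\sigma)$ have dimensions $3$ and $1$.
If $\sigma$ is orthogonal, each nonzero $v\in\alt(Q,\sigma)$ is invertible and $v^2=\nrd_Q(v)$ represents the discriminant $\disc\sigma$, see \cite[(2.6), (2.8), (7.2)]{knus}.
Finally, $\lla\alpha_1,\dots,\alpha_n\rra$ is the bilinear Pfister form $\langle1,\alpha_1\rangle\otimes\dots\otimes\langle1,\alpha_n\rangle$.

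\section{Frobenius forms on totally singular conic algebras}

\begin{defi}
A {\it $2$-basis} of a commutative $F$-algebra $S$ is a family $u_1,\dots,u_n\in S$ such that $u_i^2\in F$ for all $i$ and the monomials $u_I=\prod_{i\in I}u_i$, $I\subseteq\{1,\dots,n\}$, form an $F$-basis of $S$.
\end{defi}

A commutative totally singular conic algebra is spanned by the monomials $u_I$ in any family of generators.
Hence a commutative algebra $S$ has a $2$-basis if and only if it is totally singular conic and $\dim_FS=2^{r_F(S)}$.
Such an algebra has no idempotents except $0$ and $1$, and $x\in S$ is a unit if and only if $x^2\neq0$.
A $2$-basis remains a $2$-basis if we add to one of its members an element of the subalgebra generated by the others.
In particular, adding $1$ where necessary, we obtain a $2$-basis of units.

\begin{lem}\label{str}
Let $S$ be an $F$-algebra with a $2$-basis.
\begin{itemize}
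\item[$(i)$] There is a $2$-basis $u_1,\dots,u_k,t_1,\dots,t_m$ of $S$ such that $K=F[u_1,\dots,u_k]$ is a field and $t_1^2=\dots=t_m^2=0$.
\item[$(ii)$] Every nonzero ideal of $S$ contains $t_1\cdots t_m$.
\item[$(iii)$] Up to isomorphism, $S$ is determined by $\dim_FS$ and the subset $S^2=\{x^2:x\in S\}$ of $F$.
\end{itemize}
\end{lem}

\begin{proof}
$(i)$ In a given $2$-basis, take a maximal subfamily which generates a field $K$.
For every other member $u$, the algebra $K[u]$ is not a field, so $u^2=c^2$ for some $c\in K$.
Replace $u$ by $u+c$.

$(ii)$ Let $0\neq x=\sum c_It_I$ with $c_I\in K$, and let $I$ be minimal with $c_I\neq0$.
Then $x\prod_{j\notin I}t_j=c_It_1\cdots t_m$.

$(iii)$ We have $S\simeq K[X_1,\dots,X_m]/(X_1^2,\dots,X_m^2)$ and $S^2=K^2$.
So $K$ is $F$-isomorphic to the field of square roots of the elements of $S^2$ in an algebraic closure of $F$, and $m$ is given by the dimension.
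\end{proof}

\begin{rem}\label{rho}
The criterion of \cite{mn} is also phrased there in terms of {\it $\rho$-generated} algebras.
These are the commutative totally singular conic algebras $S$ with $r_F(S)=\ell+r_F(S/\mathfrak m)-1$, where $\mathfrak m$ is the radical of $S$ and $\ell$ is its nilpotency index.
This condition is equivalent to the existence of a $2$-basis (compare \cite[(3.11)]{mn}).
Indeed, write $S=R/J$, where $R$ has a $2$-basis of $r_F(S)$ elements, and apply (\ref{str}) to $R$.
Then $r_F(S)=k+m$ and $S/\mathfrak m\simeq K$, so the condition reads $\ell=m+1$.
The $m$-th power of the radical of $R$ is $Kt_1\cdots t_m$ and the next power is zero.
Thus $\ell=m+1$ means that $t_1\cdots t_m\notin J$, that is, $J=0$.
\end{rem}

\begin{defi}
For a linear form $\lambda$ on a commutative $F$-algebra $S$, put $\bb_\lambda(x,y)=\lambda(xy)$.
We call $\lambda$ a {\it Frobenius form} if $\bb_\lambda$ is nondegenerate.
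\end{defi}

If $\lambda$ is a Frobenius form, every linear form on $S$ can be written $x\mapsto\lambda(cx)$ with $c\in S$, and it is a Frobenius form if and only if $c$ is a unit.
Every nonzero linear form on a field is a Frobenius form.
So is the coefficient of any fixed monomial in a $2$-basis of units, since its Gram matrix on the monomials has exactly one nonzero entry in each row and column.

\begin{lem}\label{trans}
Let $S$ be an $F$-algebra with a $2$-basis which is not a field.
If $\lambda$ and $\lambda'$ are Frobenius forms on $S$ with $\lambda(1)=\lambda'(1)$, then $\lambda'=\lambda\circ\phi$ for some $F$-algebra automorphism $\phi$ of $S$.
\end{lem}

\begin{proof}
By (\ref{str} $(i)$), $S$ has a $2$-basis $v_1,\dots,v_{n-1},t$ with $t^2=0$.
Put $T=F[v_1,\dots,v_{n-1}]$, so that $S=T\oplus Tt$.
The form $\mu(x)=\lambda(xt)$ is a Frobenius form on $T$, because $\mu(xT)=\lambda(xtS)$.
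The same holds for $x\mapsto\lambda'(xt)$, so there is a unit $c\in T$ with $\lambda'(xt)=\mu(cx)$ for all $x\in T$.

The forms $\mu\circ D$, where $D$ runs over the $F$-derivations of $T$, make up a subspace of the dual of $T$, and they vanish on $F$.
Suppose that they all vanish at $x\in T$.
Taking $D=y\,\partial/\partial v_i$ with arbitrary $y\in T$, we get $\partial x/\partial v_i=0$ for all $i$, hence $x\in F$.
By duality, this subspace consists of all linear forms on $T$ vanishing on $F$.
We may therefore choose $D$ with $\mu\circ D=(\lambda'-\lambda)|_T$.
Define
\[\phi(x+yt)=x+(D(x)+cy)t\qquad(x,y\in T).\]
This map is multiplicative by the Leibniz rule, and bijective because $c$ is a unit.
Moreover $\lambda(\phi(x+yt))=\lambda(x)+\mu(D(x))+\mu(cy)=\lambda'(x)+\lambda'(yt)$.
\end{proof}

The next two propositions are the commutative counterparts of the two theorems.

\begin{prop}\label{adapt}
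Let $S\neq F$ be an $F$-algebra with a $2$-basis and let $\lambda$ be a Frobenius form on $S$.
Then $S$ has a $2$-basis of units $u,u_2,\dots,u_n$ such that, for $T=F[u_2,\dots,u_n]$, either $\lambda(T)=0$ or $\lambda(uT)=0$.
\end{prop}

\begin{proof}
Start with any $2$-basis of units $u,u_2,\dots,u_n$.
Suppose first that $S$ is a field.
If $\lambda(T)\neq0$, then $\lambda|_T$ is a Frobenius form, so there is $c\in T$ with $\lambda(ux)=\lambda(cx)$ for all $x\in T$.
It suffices to replace $u$ by $u+c$.

Suppose now that $S$ is not a field.
Let $\lambda'$ be the coefficient of $u$ if $\lambda(1)=0$, and $\lambda(1)$ times the coefficient of $1$ otherwise.
This is a Frobenius form which vanishes on $T$ or on $uT$, and $\lambda'(1)=\lambda(1)$.
By (\ref{trans}) we have $\lambda'=\lambda\circ\phi$, and the image of our $2$-basis under $\phi$ is as required.
\end{proof}

\begin{prop}\label{isom}
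Let $S$ and $S'$ be $F$-algebras with $2$-bases, and let $\lambda$ and $\lambda'$ be Frobenius forms on them with $\lambda(1)=\lambda'(1)=1$.
If $\bb_\lambda\simeq\bb_{\lambda'}$, then there is an $F$-algebra isomorphism $f:S\to S'$ with $\lambda'\circ f=\lambda$.
\end{prop}

\begin{proof}
Let $g:S\to S'$ be an isometry.
Since $\bb_\lambda(x,x)=x^2$, and likewise for $\lambda'$, we have $g(x)^2=x^2$ for all $x\in S$.
If $S'$ is a field, squaring is injective on $S'$, so $g(1)=1$ and $g(xy)=g(x)g(y)$ (this argument also appears in \cite[(4.9)]{n1}).
Then $\lambda'(g(x))=\bb_{\lambda'}(g(x),g(1))=\lambda(x)$ and we take $f=g$.
If $S'$ is not a field, the equality $S^2=S'^2$ and (\ref{str} $(iii)$) allow us to identify $S$ with $S'$, and (\ref{trans}) applies.
\end{proof}

\section{Decomposability in terms of Frobenius forms}

\begin{lem}\label{model}
Let $A$ be a central simple $F$-algebra, $L$ a splitting field of $A$ and $S\subseteq A$ a subalgebra with a $2$-basis.
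The following conditions are equivalent:
\begin{itemize}
\item[$(i)$] $C_A(S)=S$.
\item[$(ii)$] $\dim_FS=\deg_FA$.
\item[$(iii)$] There is an $L$-algebra isomorphism $A_L\simeq\End_L(S_L)$ under which every $x\in S_L$ becomes multiplication by $x$.
\end{itemize}
\end{lem}

\begin{proof}
Extending scalars, we may assume that $L=F$ and $A=\End_F(V)$.
Clearly $(iii)$ implies $(ii)$, and it implies $(i)$ because $\End_S(S)=S$.

By (\ref{str} $(ii)$), some $w\neq0$ lies in all nonzero ideals of $S$.
Choose $z\in V$ and a linear form $h$ on $V$ with $h(wz)\neq0$.
The subspace $W=\{y\in V:h(Sy)=0\}$ is an $S$-submodule of codimension at most $\dim_FS$.
The ideal $\{x\in S:xz\in W\}$ does not contain $w$, so it is zero.
Hence $Sz\simeq S$ and $V=Sz\oplus W$.
Under $(ii)$ we get $W=0$ by counting dimensions.
Under $(i)$ the projection onto $Sz$ along $W$ is a nonzero idempotent of $S$, so again $W=0$.
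In both cases $V\simeq S$ as $S$-modules, which gives $(iii)$.
\end{proof}

\begin{lem}\label{form}
Let $(A,\sigma)$ be a central simple $F$-algebra with involution and let $S\subseteq\sym(A,\sigma)$ be a subalgebra with a $2$-basis such that $\dim_FS=\deg_FA$.
Then $S\cap\alt(A,\sigma)$ is the kernel of a Frobenius form $\lambda$ on $S$, unique up to a scalar.
Under any isomorphism as in {\rm(\ref{model} $(iii)$)}, $\sigma_L$ is adjoint to $(\bb_\lambda)_L$.
In particular, $\sigma$ is the only involution on $A$ which fixes $S$ pointwise and whose alternating elements in $S$ form $\ker\lambda$.
\end{lem}

\begin{proof}
Identify $A_L=\End_L(S_L)$ and let $\sigma_L$ be adjoint to $\bb$.
As $\sigma_L$ fixes $S_L$, we have $\bb(x,y)=\bb(1,xy)$.
Thus $\bb=\bb_\mu$ for a Frobenius form $\mu$ on $S_L$.
For $a,x\in S_L$ we have $\bb(ax,x)=x^2\mu(a)$, so (\ref{alt}) gives
\[(S\cap\alt(A,\sigma))_L=S_L\cap\alt(A_L,\sigma_L)=\ker\mu.\]
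Hence $S\cap\alt(A,\sigma)$ is a hyperplane of $S$.
If $\lambda$ is a linear form with this kernel, then $\lambda_L$ is a nonzero scalar multiple of $\mu$, and all assertions follow.
\end{proof}

\begin{lem}\label{peel}
In the situation of {\rm(\ref{form})}, suppose that $S\neq F$, and choose $u$ and $T$ for $\lambda$ as in {\rm(\ref{adapt})}.
Then there is a $\sigma$-invariant quaternion subalgebra $Q\subseteq A$ with $u\in Q$ and $T\subseteq C_A(Q)$.
If $\sigma$ is orthogonal, then $u\in\alt(Q,\sigma)$.
\end{lem}

\begin{proof}
Identify $A_L=\End_L(S_L)$ and let $p$ be the projection onto $uT_L$ along $T_L$.
It commutes with $T$, and $pu=u(p+1)$ because $u$ interchanges $T_L$ and $uT_L$.
If $\lambda(uT)=0$, these two subspaces are orthogonal for $(\bb_\lambda)_L$, so $\sigma_L(p)=p$.
If $\lambda(T)=0$, both are totally isotropic, so $\sigma_L(p)=p+1$.
Thus, for a suitable $\varepsilon\in\{0,1\}$, the element $p$ is a solution of the system
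\begin{equation}\label{sys}
\xi x=x\xi\ \ (x\in T),\qquad\xi u=u(\xi+1),\qquad\sigma(\xi)=\xi+\varepsilon.
\end{equation}
These are linear equations over $F$, so they also have a solution $\xi\in A$.
Then $\eta=\xi^2$ is a solution too.
Hence $\xi^2+\xi$ commutes with $T$ and $u$, and lies in $S$ by (\ref{model}).
It follows that $\eta^2+\eta=(\xi^2+\xi)^2\in F$.
By (\ref{quat}), $\eta$ and $u$ generate a quaternion algebra $Q$, and (\ref{sys}) shows that $Q$ is $\sigma$-invariant and commutes with $T$.

If $\sigma$ is orthogonal, then $\varepsilon=\eta+\sigma(\eta)$ must be $0$, so $u=\eta u+u\eta=\eta u+\sigma(\eta u)$.
\end{proof}

\begin{thm}\label{main1}{\rm(\cite[(4.5)]{mn})}
For a central simple $F$-algebra with involution $(A,\sigma)$ of degree $2^n$, the following conditions are equivalent:
\begin{itemize}
\item[$(i)$] $(A,\sigma)$ is totally decomposable.
\item[$(ii)$] $\sym(A,\sigma)$ contains a totally singular conic subalgebra $S$ with $C_A(S)=S$ and $\dim_FS=2^{r_F(S)}$ {\rm(}equivalently, with $C_A(S)=S$ and $S$ $\rho$-generated{\rm)}.
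\end{itemize}
Every $S$ as in $(ii)$ satisfies $r_F(S)=n$ and $\dim_FS=2^n$.
For every such $S$ there are a decomposition $(A,\sigma)=\bigotimes_{i=1}^n(Q_i,\sigma)$ into quaternion algebras and units $v_i\in Q_i$ which form a $2$-basis of $S$.

If $\sigma$ is orthogonal, one can take $v_i\in\alt(Q_i,\sigma)$, and then $v_I\in\alt(A,\sigma)$ for all $I\neq\emptyset$.
Hence $S\subseteq F+\alt(A,\sigma)$, and in this case $\sym(A,\sigma)$ may be replaced by $F+\alt(A,\sigma)$ in $(ii)$.
\end{thm}

\begin{proof}
A subalgebra of symmetric elements is commutative.
By (\ref{rho}) and (\ref{model}), both versions of $(ii)$ therefore say that $S\subseteq\sym(A,\sigma)$ has a $2$-basis of $n$ elements.

$(i)\Rightarrow(ii)$: In each quaternion factor, the symmetric elements and the elements of reduced trace zero form two subspaces of dimension $3$.
Their intersection contains some $v_i\notin F$, and $v_i^2\in F$.
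Take $S=F[v_1,\dots,v_n]$.

$(ii)\Rightarrow(i)$: We construct the $Q_i$ and $v_i$ by induction on $n$, the case $n=0$ being trivial.
Take $Q$, $u$ and $T$ from (\ref{peel}), and put $Q_1=Q$, $v_1=u$ and $B=C_A(Q)$.
Then $(A,\sigma)=(Q_1,\sigma)\otimes(B,\sigma)$, where $B$ has degree $2^{n-1}$ and $T\subseteq\sym(B,\sigma)$ has a $2$-basis of $n-1$ elements.
The induction hypothesis for $B$ and $T$ provides the remaining $Q_i$ and $v_i$.

If $\sigma$ is orthogonal, this construction gives $v_i=q_i+\sigma(q_i)$ with $q_i\in Q_i$.
For $i\in I$, the element $y=v_{I\setminus\{i\}}$ is symmetric and commutes with $Q_i$, so $v_I=q_iy+\sigma(q_iy)\in\alt(A,\sigma)$.
\end{proof}

\begin{rem}
The subalgebra $T$ in (\ref{peel}) cannot be prescribed.
Let $S$ have a $2$-basis $t_1,t_2$ with $t_i^2=0$, and put $\lambda(1)=\lambda(t_1t_2)=1$ and $\lambda(t_1)=\lambda(t_2)=0$.
This is a Frobenius form.
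By (\ref{alt}), the involution $\sigma$ on $A=\End_F(S)$ adjoint to $\bb_\lambda$ is orthogonal and $t_2\in\alt(A,\sigma)$.
Suppose that $t_2\in B=C_A(Q)$ for an invariant quaternion subalgebra $Q$.
Choose a linear form $\theta$ on $Q$ which vanishes on $\alt(Q,\sigma)$, with $\theta(1)=1$.
Then $\theta\otimes\id_B$ fixes $t_2$ and maps $\alt(A,\sigma)$ into $\alt(B,\sigma)$.
This is impossible, since the nonzero elements of $\alt(B,\sigma)$ are invertible.

So part $(ii)$ of \cite[(4.2)]{mn}, which allows arbitrary generators, fails as stated in the arXiv version: the element $\delta(s)$ in the second case of its proof may be nilpotent.
The choice made in (\ref{adapt}) avoids this difficulty.
\end{rem}

\section{Classification by the Pfister invariant}

\begin{defi}\label{pf}
Let $(A,\sigma)=\bigotimes_{i=1}^n(Q_i,\sigma_i)$ be totally decomposable of orthogonal type, and let $\alpha_i\in F^\times$ represent $\disc\sigma_i$.
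The {\it Pfister invariant} is $\Pf(A,\sigma)=\lla\alpha_1,\dots,\alpha_n\rra$.
By \cite[(7.2)]{dolphin}, its isometry class depends only on the isomorphism class of $(A,\sigma)$.
As in \cite{n2}, a subalgebra $S$ satisfying (\ref{main1} $(ii)$) is called an {\it inseparable subalgebra} of $(A,\sigma)$.
\end{defi}

\begin{lem}\label{pfister}{\rm(Compare \cite[(5.5)]{mn})}
Let $\sigma$ be orthogonal and let $S$ be an inseparable subalgebra of $(A,\sigma)$.
The form $\lambda$ of {\rm(\ref{form})} can be scaled so that $\lambda(1)=1$, and then $\bb_\lambda\simeq\Pf(A,\sigma)$.
\end{lem}

\begin{proof}
Since $1\notin\alt(A,\sigma)$, we have $\lambda(1)\neq0$.
Take $Q_i$ and $v_i\in\alt(Q_i,\sigma)$ as in (\ref{main1}).
Then $\alpha_i=v_i^2$ represents the discriminant of $(Q_i,\sigma)$, and $\lambda(v_I)=0$ for $I\neq\emptyset$.
So the $v_I$ form an orthogonal basis for $\bb_\lambda$, with $\bb_\lambda(v_I,v_I)=\prod_{i\in I}\alpha_i$.
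\end{proof}

\begin{lem}\label{sn}
Let $A$ be a central simple $F$-algebra and let $S\subseteq A$ be a subalgebra with a $2$-basis such that $\dim_FS=\deg_FA$.
Every injective $F$-algebra homomorphism $f:S\to A$ extends to an inner automorphism of $A$.
\end{lem}

\begin{proof}
We need a unit in the subspace $E=\{a\in A:f(x)a=ax\text{ for all }x\in S\}$.
Let $L$ be a splitting field.
Applying (\ref{model} $(iii)$) to $S$ and to $f(S)$, we see that $f_L$ extends to an $L$-automorphism of $A_L$.
This automorphism is inner by the Skolem--Noether theorem, so $E_L$ contains a unit.
If $F$ is finite, we may take $L=F$.
If $F$ is infinite, the reduced norm on $E$ is given by a nonzero polynomial, so it takes a nonzero value on $E$.
\end{proof}

\begin{thm}\label{main2}{\rm(\cite[(6.5)]{mn})}
Let $(A,\sigma)$ and $(A',\sigma')$ be totally decomposable $F$-algebras with orthogonal involution such that $A\simeq A'$ and $\Pf(A,\sigma)\simeq\Pf(A',\sigma')$.
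Then $(A,\sigma)\simeq(A',\sigma')$.
Moreover, the isomorphism can be chosen to map a given inseparable subalgebra $S$ of $(A,\sigma)$ onto a given inseparable subalgebra $S'$ of $(A',\sigma')$.
\end{thm}

\begin{proof}
We may assume that $A'=A$.
Let $\lambda$ and $\lambda'$ be the forms on $S$ and $S'$ given by (\ref{pfister}), so that $\bb_\lambda\simeq\bb_{\lambda'}$.
By (\ref{isom}) there is an algebra isomorphism $f:S\to S'$ with $\lambda'\circ f=\lambda$, and by (\ref{sn}) it extends to $\Int(a)$ for some unit $a\in A$.
The involution $\tau=\Int(a)^{-1}\circ\sigma'\circ\Int(a)$ fixes $S$ pointwise, and
\[S\cap\alt(A,\tau)=f^{-1}(S'\cap\alt(A,\sigma'))=f^{-1}(\ker\lambda')=\ker\lambda.\]
Hence $\tau=\sigma$ by (\ref{form}).
Thus $\Int(a)$ is an isomorphism $(A,\sigma)\to(A,\sigma')$ which maps $S$ onto $S'$.
\end{proof}

\begin{rem}
The existence of the isomorphism in (\ref{main2}) does not rely on the invariance theorem quoted in (\ref{pf}).
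Given two decompositions with isometric Pfister forms, let $S$ and $S'$ be generated by the alternating elements of their quaternion factors.
The computation in (\ref{pfister}) then gives $\bb_\lambda\simeq\bb_{\lambda'}$ directly.
\end{rem}

Taking $(A',\sigma')=(A,\sigma)$ in (\ref{main2}), we obtain a sharper form of \cite[(5.10)]{mn}, where the inseparable subalgebras are shown to be isomorphic as algebras.

\begin{cor}
Any two inseparable subalgebras of a totally decomposable algebra with orthogonal involution $(A,\sigma)$ are conjugate under an automorphism of $(A,\sigma)$.\qed
\end{cor}

\end{document}
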